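\documentclass[twoside]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cExt}{{\mathcal E}xt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
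\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Local freeness in Simpson's correspondence on singular varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of A.~Langer about reflexive sheaves on a smooth big open subset of a normal projective variety in characteristic $p>0$. The first characterizes strongly numerically flat vector bundles. The second says that, under a liftability assumption, a semistable module with an integrable $\lambda$-connection, of rank $\le p$ and with vanishing discriminant, is locally free. In both cases we deduce local freeness from boundedness by a computation in one local ring, with no induction on the dimension or on the rank. The argument also removes the assumptions on the strata of the boundary from the logarithmic version of the second theorem.
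\end{abstract}

\section*{Introduction}

By a theorem of C.~Simpson \cite[Theorem 2]{Si}, a semistable reflexive Higgs sheaf on a complex projective manifold is locally free if its first two Chern characters have degree zero. Versions for klt varieties can be found in \cite{LT} and \cite{GKPT}. For smooth projective varieties in positive characteristic, such results were obtained in \cite{La-S-fund}, \cite{La-Inv}, \cite{La-JEMS} and \cite{FL}. In \cite{La-Simpson} A.~Langer extended them to normal varieties. The aim of this paper is to give short proofs of his two main theorems, \cite[Theorems 0.1 and 0.2]{La-Simpson}.

\medskip

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $X$ is a normal projective $k$-variety of dimension $n$, and $j:U\hookrightarrow X$ is a smooth open subset which is \emph{big}, i.e., its complement has codimension $\ge 2$. The Chern numbers and slopes of a reflexive sheaf $\cE$ on $U$ are by definition those of $j_*\cE$.

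A vector bundle $\cE$ on $U$ is \emph{numerically flat} if its pullback to every smooth projective curve mapping to $U$ is semistable of degree $0$ (equivalently, $\cE$ and $\cE^*$ are nef). It is \emph{strongly numerically flat} if moreover $\int_S\ch_2(g^*\cE)=0$ for every morphism $g:W\to U$ from a smooth big open subset $W$ of a normal projective surface $S$.

\begin{Theorem}\label{main-num-flat}
For a reflexive sheaf $\cE$ on $U$ the following are equivalent:
\begin{enumerate}
\item $\cE$ is locally free and strongly numerically flat.
\item $\cE$ is locally free and its Frobenius pullbacks $(F_U^m)^*\cE$, $m\ge 0$, form a bounded set.
\item There is an ample line bundle $H$ on $X$ for which $\cE$ is strongly slope $H$-semistable and
$$\int_X\ch_1(\cE)H^{n-1}=\int_X\ch_2(\cE)H^{n-2}=0.$$
\item The conditions in {\rm (3)} hold for all nef line bundles $H$ on $X$.
\end{enumerate}
\end{Theorem}

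For vector bundles, a further equivalent condition in terms of weak positivity was recently found in \cite{La-weak}. The notions used in the second theorem are recalled in Subsection \ref{sub:Higgs}.

\begin{Theorem}\label{main-Higgs}
Let $\tilde U$ be a lifting of $U$ to $W_2(k)$ with respect to which $X$ has $F$-liftable singularities in codimension $2$. Let $(V,\nabla)$ be a reflexive sheaf of rank $r\le p$ on $U$ with an integrable $\lambda$-connection, $\lambda\in k$. Suppose that it is slope $H$-semistable and $\int_X\Delta(V)H^{n-2}=0$ for an ample line bundle $H$ on $X$. Then:
\begin{enumerate}
\item $V$ is locally free.
\item $(V,\nabla)$ is slope semistable for every collection $(M_1,\dots,M_{n-1})$ of nef line bundles on $X$.
\item The multilinear form $\int_X\Delta(V)$ is zero.
\end{enumerate}
The same holds for the Higgs sheaf $\Gr_N(V,\nabla)$ attached to a Griffiths transverse filtration $N^\bullet$, whenever this Higgs sheaf is slope $H$-semistable.
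\end{Theorem}

The hard part of both theorems is local freeness. In \cite{La-Simpson} it is proved by induction on $n$: one passes a hypersurface of large degree through a given point and measures how far the restricted sheaf is from being reflexive. This needs a Bertini theorem with base points, effective restriction theorems for stability, a comparison of discriminants under restriction, and a case analysis based on Jordan--H\"older filtrations. For Theorem \ref{main-Higgs} one must also lift the hypersurface, restrict a whole Higgs--de Rham sequence to it, and run a second induction on the rank.

We keep the principle of that proof, which goes back to \cite{La-S-fund}: an obstruction that grows under Frobenius pullback must vanish in a bounded family. But we find the obstruction in the local ring of the point itself, and then none of the above steps is needed.

For Theorem \ref{main-num-flat} we use a multiplicity. After a fixed twist, $\rk\cE$ sections of $(F_U^m)^*\cE$ degenerate along a divisor whose degree is independent of $m$. This divisor has multiplicity $\ge p^m$ at every point where $\cE$ is not free, so there is no such point. For Theorem \ref{main-Higgs} the obstruction must also survive the passage to the reflexive hull of an associated graded sheaf. At a non-free point of minimal codimension $c$, the total length of $\cExt^i(\cdot,\cO_U)$ for $1\le i\le c-2$ has this property. As the connection plays no role in this step, we get the logarithmic version for free, and under weaker assumptions than in \cite[Theorem 6.1]{La-Simpson} (see Theorem \ref{main-log}).

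\medskip

No result proved in \cite{La-Simpson} is assumed. Beyond textbook facts, Theorem \ref{main-num-flat} uses the Chern classes of \cite{La-Inters} and the boundedness theorem (Theorem \ref{boundedness}). Theorem \ref{main-Higgs} uses in addition the results of \cite{OV} and \cite{La-Bog} collected in Theorem \ref{Higgs-input}. All of these are inputs of the original proofs as well.

Let us indicate where the ideas come from. The derivation of semistability and of the vanishing of Chern numbers from boundedness follows \cite{La-JEMS} and \cite{La-Simpson}. Corollary \ref{extension} and Lemma \ref{filtration} correspond to Proposition 2.6 and to the first part of Lemma 2.3 of \cite{La-Simpson}. The splitting at the end of the proof of Proposition \ref{criterion} is as in \cite[Lemma 1.9]{La-Simpson}. The multiplicity argument is a relative of the proof, via Fitting ideals, that $F$-divided sheaves are locally free (see \cite{dS}). The $\Ext$ modules that we use are dual to the cohomology groups in Horrocks' freeness criterion \cite{Ho}.

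\medskip

Section 1 contains the quoted results and a lemma on bounded sets. Theorems \ref{main-num-flat} and \ref{main-Higgs} are proved in Sections 2 and 3, which are independent of each other. Section 4 treats the logarithmic case.

\subsection*{Notation}

Sheaves are coherent, filtrations are finite, and semistable sheaves are torsion free. For $n=1$ all conditions on $\ch_2$ and $\Delta$ are void. The length of a module is denoted by $\ell$. The functors $j_*$ and $j^*$ identify reflexive sheaves on $U$ and on $X$, and we also identify the divisor class groups of $U$ and $X$. We write $F$ for the absolute Frobenius morphism and set $F_X^{[m]}\cE:=((F_X^m)^*\cE)^{**}$.

If $(R,\fm)$ is a regular local ring of dimension $c$ and characteristic $p$, then $F$ is flat and $\ell(F^*(R/\fm))=p^c$. So on finitely generated $R$-modules $F^*$ commutes with $\Ext^i_R(\cdot,R)$, preserves reflexivity, and multiplies lengths by $p^c$.

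\section{Preliminaries}

In this section we prove a standard lemma on families of sheaves and state the results that we take from the literature.

\subsection{Bounded sets of sheaves}

A set of sheaves on a $k$-variety $Y$ is \emph{bounded} if there are a $k$-scheme $T$ of finite type and a sheaf $\cF$ on $Y\times T$ such that each member of the set is isomorphic to $\cF_t$ for some $t\in T(k)$.

Let $\cE$ run over a bounded set on $X$. Then for each line bundle $L$ the number $\chi(X,\cE\otimes L)$ takes finitely many values, Serre vanishing holds uniformly, and there is a very ample line bundle $A$ such that all $\cE\otimes A$ are globally generated (see \cite[Lemma 1.7.6]{HL}). A globally generated sheaf has effective first Chern class. So for every quotient $\cQ$ of $\cE|_U$ and all nef line bundles $M_i$ on $X$ we have
\begin{equation}\label{quotient}
(c_1(\cQ)+\rk\cQ\cdot A)M_1\dots M_{n-1}\ge 0.
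\end{equation}

\begin{Lemma}\label{families}
Let $\cS$ be a bounded set of sheaves on a quasi-projective variety $Y$.
\begin{enumerate}
\item For every sheaf $\cN$ on $Y$ and every $i\ge 0$, the set $\{\cExt^i(\cE,\cN)\}_{\cE\in\cS}$ is bounded.
\item For every point $x\in Y$, closed or not, the subset $\{\ell(\cE_x)\}_{\cE\in\cS}$ of $\mathbb N\cup\{\infty\}$ is finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cF$ on $Y\times T$ bound $\cS$. By noetherian induction we may assume that $T=\Spec C$ is integral, and we may replace it by any non-empty open subset.

(1) Choose an exact sequence $\cP_{i+1}\to\dots\to\cP_0\to\cF\to 0$ with locally free $\cP_a$. After shrinking $T$, the terms and the cokernels of the differentials of this complex and of $\cHom(\cP_\bullet,\cN_T)$ are $T$-flat. Then the homology of both complexes commutes with restriction to fibres, so $\cExt^i(\cF_t,\cN)\simeq\cExt^i(\cF,\cN_T)_t$.

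(2) We may assume that $Y=\Spec B$, so that $x$ is a prime ideal $\fp$ and $\cF$ is a $B\otimes_kC$-module $P$. The module $\bigoplus_a\fp^aP/\fp^{a+1}P$ is finite over a finitely generated algebra over the domain $D=(B/\fp)\otimes_kC$. By generic freeness there is $f\in B\otimes_kC$, non-zero in $D$, such that each $(\fp^aP/\fp^{a+1}P)_f$ is a projective $D_f$-module, say of rank $\rho_a$. In particular these modules are $C$-flat. Shrink $T$ so that $f(t)\notin\fp$ for all $t\in T(k)$. Then $(P_t/\fp^aP_t)_\fp$ has length $\rho_0+\dots+\rho_{a-1}$ for every $a$. By Nakayama's lemma $\ell((P_t)_\fp)=\sum_a\rho_a$, which is independent of $t$.
\end{proof}

\begin{Corollary}\label{extension}
A set $\cS$ of reflexive sheaves on $U$ is bounded if and only if $\{j_*\cE\}_{\cE\in\cS}$ is bounded.
\end{Corollary}

\begin{proof}
If $\cF$ bounds $\cS$, extend it to a sheaf $\bar\cF$ on $X\times T$. For reflexive $\cF_t$ we have $j_*\cF_t=(\bar\cF_t)^{**}$, so it suffices to apply Lemma \ref{families}, (1) twice. The converse follows by restriction.
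\end{proof}

\subsection{Chern classes of reflexive sheaves}

For line bundles $L_1,\dots,L_s$ and a sheaf $\cG$ on $X$ put
$$\chi(L_1\dots L_s;\cG):=\sum_{I\subset\{1,\dots,s\}}(-1)^{|I|}\chi\Big(X,\cG\otimes\bigotimes_{i\in I}L_i^{-1}\Big).$$
This is additive in $\cG$. If $\cG$ is supported in dimension $\le s$, it equals $\sum_x\ell(\cG_x)\,(L_1\dots L_s\cdot\overline{\{x\}})$, where $x$ runs over the points of dimension $s$ (see \cite[VI.2]{Ko}). By \cite[Section 2.1 and Theorem 5.2]{La-Inters}, for a reflexive sheaf $\cE$ of rank $r$ on $X$ we have symmetric multilinear forms
\begin{align}
\int_X\ch_1(\cE)L_1\dots L_{n-1}&=c_1(\cE)L_1\dots L_{n-1}=\chi(L_1\dots L_{n-1};\cE)-r\chi(L_1\dots L_{n-1};\cO_X),\label{ch1}\\
\int_X\ch_2(\cE)L_1\dots L_{n-2}&=\lim_{m\to\infty}p^{-2m}\chi(L_1\dots L_{n-2};F_X^{[m]}\cE).\label{ch2}
\end{align}
Replacing $\cE$ by $F_X^{[m]}\cE$ multiplies them by $p^m$ and $p^{2m}$, respectively. The discriminant is the form $\int_X\Delta(\cE)=\int_Xc_1(\cE)^2-2r\int_X\ch_2(\cE)$, whose first term depends only on the divisor class $c_1(\cE)$. It does not change when $\cE$ is twisted by a Weil divisor (see \cite[Sections 4 and 5]{La-Inters}).

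The next theorem is the case of one polarization in \cite[Theorem 0.2]{La-Bog}. This case rests on \cite[Theorem 4.4]{La-Ann}.

\begin{Theorem}\label{boundedness}
Let $H$ be ample. A set of reflexive sheaves $\cE$ on $X$ is bounded if $\rk\cE$ and $c_1(\cE)H^{n-1}$ take finitely many values, $\mu_{\max,H}(\cE)$ is bounded above, and $\int_X\ch_2(\cE)H^{n-2}$ is bounded below.
\end{Theorem}

\subsection{Higgs sheaves and the inverse Cartier transform}\label{sub:Higgs}

This subsection is not needed for Theorem \ref{main-num-flat}.

An \emph{integrable $\lambda$-connection} on a sheaf $V$ on $U$ is a $k$-linear map $\nabla:V\to V\otimes\Omega_U$ with $\nabla(fv)=f\nabla v+\lambda v\otimes df$ and $\nabla^2=0$. For $\lambda=0$ we get Higgs sheaves. Semistability is tested on $\nabla$-invariant subsheaves. A decreasing filtration $N^\bullet$ of $V$ is \emph{Griffiths transverse} if $\nabla N^i\subset N^{i-1}\otimes\Omega_U$. Then $\Gr_NV$ carries a Higgs field that lowers the degree by one. If $\Gr_NV$ is torsion free of rank $\le p$, this field is nilpotent of level $<p$, and so is its extension to the reflexive hull.

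Let $\tilde U$ be a lifting of $U$ to $W_2(k)$. One says that $X$ has \emph{$F$-liftable singularities in codimension $2$} with respect to $\tilde U$ if the complement of some closed subset of codimension $\ge3$ is covered by open subsets $U'$ that lift to $W_2(k)$ together with their Frobenius morphism, the lifting being isomorphic to $\tilde U$ over $U'\cap U$.

\begin{Theorem}\label{Higgs-input}
Under this assumption, the following holds for slope semistability with respect to any collection $(L_1,\dots,L_{n-1})$ of ample line bundles.
\begin{enumerate}
\item {\rm (\cite[Theorem 5.6]{La-Bog})} A semistable sheaf with an integrable $\lambda$-connection has a canonical Griffiths transverse filtration, \emph{Simpson's filtration}, whose associated graded Higgs sheaf is semistable.
\item {\rm (\cite{OV}; see \cite[Sections 5 and 8]{La-Bog})} There is an exact functor $C^{-1}$ from nilpotent Higgs sheaves of level $<p$ on $U$ to sheaves with an integrable connection. It preserves semistability and multiplies $c_1$ by $p$. As an $\cO_U$-module, $C^{-1}(\cE,\theta)$ is Zariski locally isomorphic to $F_U^*\cE$.
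\item {\rm (\cite[Corollary 5.11]{La-Bog})} For a reflexive graded Higgs sheaf $(\cE,\theta)$ of rank $\le p$ we have $\int_X\Delta(C^{-1}(\cE,\theta))=p^2\int_X\Delta(\cE)$.
\item {\rm (\cite[Theorem 0.4]{La-Bog})} For a semistable reflexive Higgs sheaf $(\cE,\theta)$ of rank $\le p$ we have $\int_X\Delta(\cE)L_2\dots L_{n-1}\ge0$.
\end{enumerate}
\end{Theorem}

\section{Strongly numerically flat bundles}

In this section we prove Theorem \ref{main-num-flat} by comparing its conditions with the following property of a reflexive sheaf $\cE$ on $X$:
\begin{equation}\label{B}
\text{the set }\{F_X^{[m]}\cE\}_{m\ge0}\text{ is bounded.}\tag{B}
\end{equation}

\subsection{Local freeness for numerical flatness}

\begin{Proposition}\label{key}
Let $\cE$ be a reflexive sheaf of rank $r$ on $X$ satisfying \eqref{B}. Then:
\begin{enumerate}
\item The forms $\int_X\ch_1(\cE)$ and $\int_X\ch_2(\cE)$ are zero.
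\item $\cE$ is strongly slope $H$-semistable for every nef line bundle $H$.
\item $\cE$ is locally free on $X_{reg}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\cE_m:=F_X^{[m]}\cE$ and choose a very ample $A$ such that all $\cE_m\otimes A$ are globally generated.

(1) For fixed $L_i$ the numbers $\chi(L_1\dots L_s;\cE_m)$ are bounded. As $c_1(\cE_m)=p^mc_1(\cE)$, the claim follows from \eqref{ch1} and \eqref{ch2}.

(2) Let $\cQ$ be a quotient of $\cE_e|_U$. Then $(F_U^m)^*\cQ$ is a quotient of $\cE_{e+m}|_U$, so \eqref{quotient} gives $(p^mc_1(\cQ)+\rk\cQ\cdot A)H^{n-1}\ge0$ for all $m$. Hence $c_1(\cQ)H^{n-1}\ge0$. Since $\cE_e$ has degree $0$, it is semistable.

(3) Suppose that $\cE$ is not free at a closed point $x\in X_{reg}$ with local ring $(R,\fm)$. Consider the canonical map
$$\delta:{\textstyle\bigwedge^r}\cE_x\to({\textstyle\bigwedge^r}\cE_x)^{**}\simeq R.$$
If some $\delta(s_1\wedge\dots\wedge s_r)$ were a unit, then $(s_1,\dots,s_r):R^r\to\cE_x$ would be an isomorphism in codimension $1$, and hence an isomorphism, as both modules are reflexive. So the image of $\delta$ lies in $\fm$. Since $R$ is regular, $(\cE_m)_x=(F^m)^*\cE_x$. The corresponding map for $\cE_m$ is therefore $(F^m)^*\delta$, and its image lies in $\fm^{p^m}$.

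Choose $r$ global sections of $\cE_m\otimes A$ that are independent at the generic point. Their determinant defines an effective Weil divisor $D_m\sim p^mc_1(\cE)+rA$, whose local equation at $x$ lies in $\fm^{p^m}$. The multiplicity of an effective cycle in projective space at a point is at most its degree. So by (1)
$$p^m\le\mult_xD_m\le D_mA^{n-1}=rA^n$$
for all $m$, which is absurd.
\end{proof}

\subsection{A vanishing lemma}

The definition of strong numerical flatness only involves surfaces defined over $k$, whereas $\ch_2$ is computed on a very general surface section. The next lemma is needed only for countable $k$, where such a section need not exist. Its proof is the classical argument by injectivity of Frobenius on $H^1$ (cf.\ \cite{Ta}).

\begin{Lemma}\label{vanishing}
Let $\cG$ be a reflexive sheaf satisfying \eqref{B} on a normal projective surface $S$, and let $H$ be very ample. Then $H^1(S,\cG(-aH))=0$ for every integer $a>0$ with $aH^2>(K_S+2H)H$.
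\end{Lemma}

\begin{proof}
Put $\cN_e:=(F_S^{[e]}\cG)(-p^eaH)$. Reflexive sheaves on $S$ are Cohen--Macaulay, so $H^1(S,\cN_e)$ is dual to $H^1(S,\cHom(F_S^{[e]}\cG,\omega_S)(p^eaH))$. By Lemma \ref{families}, (1) and uniform Serre vanishing, this group is zero for $e\gg0$. So it suffices to show that the Frobenius maps $H^1(S,\cN_e)\to H^1(S,\cN_{e+1})$ are injective.

Let $W=S_{reg}$. As $\cN_e$ has depth $2$ at closed points, $H^1(S,\cN_e)$ injects into $H^1(W,\cN_e)$. On $W$ we have an exact sequence
$$0\to\cN_e\to F_*\cN_{e+1}\to F_*(\cN_{e+1}\otimes\Omega_W),$$
so we only need to see that there is no non-zero map $\cN_{e+1}^*\to\Omega_W$. The bundle $\Omega_W(2H)$ is globally generated, so its subsheaves have degree at most $\deg\Omega_W(2H)=(K_S+4H)H$, and this number is non-negative. Hence subsheaves of $\Omega_W$ have slope $\le(K_S+2H)H$. But by Proposition \ref{key}, $\cN_{e+1}^*$ is semistable of the larger slope $p^{e+1}aH^2$.
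\end{proof}

\subsection{Proof of Theorem \ref{main-num-flat}}

Put $\cE_m:=F_X^{[m]}(j_*\cE)=j_*(F_U^m)^*\cE$, and let \eqref{B} refer to $j_*\cE$.

By Corollary \ref{extension} and Proposition \ref{key}, (3), condition (2) is equivalent to \eqref{B}. The first two parts of that proposition show that \eqref{B} implies (4). Clearly (4) implies (3), and (3) implies \eqref{B} by Theorem \ref{boundedness}. So (2), (3) and (4) are equivalent.

\medskip

$(2)\Rightarrow(1)$. Let $g:W\to U$ be a morphism, where $W$ is a smooth projective curve or a smooth big open subset of a normal projective surface. Frobenius commutes with $g$, so $g^*\cE$ satisfies (2). It therefore satisfies (4), which is what we need.

\medskip

$(1)\Rightarrow\eqref{B}$. Fix a very ample $H$. A general complete intersection curve for $|H|$ is smooth and lies in $U$, and every $\cE_m$ restricts on it to a semistable bundle of degree $0$. So all $\cE_m$ are slope $H$-semistable of degree $0$. By Theorem \ref{boundedness} it remains to show, for $n\ge2$, that $\int_X\ch_2(\cE)H^{n-2}\ge0$.

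Let $S$ be a general complete intersection surface for $|H|$. It is normal, and $S\cap U$ is smooth and big in $S$. Let $\cG$ be the reflexive extension of $\cE|_{S\cap U}$ to $S$. As above, $\cG$ is strongly slope $H$-semistable of degree $0$, and $\int_S\ch_2(\cG)=0$ by (1). So $\cG$ satisfies \eqref{B}. For fixed $m$ and general $S$, the equations of $S$ form an $\cE_m$-regular sequence and $\cE_m|_S$ is reflexive (see \cite[Lemma 1.1.12 and Corollary 1.1.14]{HL}). Then $\cE_m|_S=F_S^{[m]}\cG$, and for every integer $a$ we have
\begin{equation}\label{section}
\chi(H^{n-2};\cE_m(-aH))=\chi\big(S,(F_S^{[m]}\cG)(-aH)\big).
\end{equation}
If $k$ is uncountable, one $S$ works for all $m$, and we get $\int_X\ch_2(\cE)H^{n-2}=\int_S\ch_2(\cG)=0$.

For arbitrary $k$, fix an integer $a>0$ with $aH^n>(K_X+nH)H^{n-1}$. By adjunction, Lemma \ref{vanishing} applies with this $a$ to $F_S^{[m]}\cG$ on every general $S$. So the number \eqref{section} is non-negative for every $m$. Hence
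$$\chi(H^{n-2};\cE_m)\ge\chi(H^{n-2};\cE_m)-\chi(H^{n-2};\cE_m(-aH))=\sum_{i=0}^{a-1}\chi(H^{n-1};\cE_m(-iH)).$$
As all $\cE_m$ have degree $0$, the right hand side is independent of $m$ by \eqref{ch1}. Now \eqref{ch2} gives the required inequality. \qed

\section{Local freeness for modules with $\lambda$-connection}

In this section we prove Theorem \ref{main-Higgs}. The main point is the following criterion, which involves neither semistability nor a compactification.

\subsection{Criterion for local freeness}

\begin{Proposition}\label{criterion}
For $m\ge0$ let $V_m$ be a filtered reflexive sheaf on a smooth quasi-projective variety $U$, with torsion free associated graded sheaf $\cG_m$. Put $\cE_m:=\cG_m^{**}$ and suppose that:
\begin{enumerate}
\item $V_{m+1}$ is locally isomorphic to $F_U^*\cE_m$,
\item $\cE_m/\cG_m$ is supported in codimension $\ge3$,
\item the set $\{\cE_m\otimes L_m\}_{m\ge0}$ is bounded for some line bundles $L_m$ on $U$.
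\end{enumerate}
Then all $\cG_m$, and hence all $V_m$, are locally free.
\end{Proposition}

\begin{proof}
Suppose not. Among the points of $U$ at which some $\cG_m$ is not free, choose a point $x$ of minimal codimension $c$, and put $R=\cO_{U,x}$. Reflexive sheaves on $U$ are free in codimension $\le2$, so $c\ge3$ by (2). From now on we replace all sheaves by their stalks at $x$. For a finitely generated $R$-module $P$ put
$$h(P):=\sum_{i=1}^{c-2}\ell\big(\Ext_R^i(P,R)\big)\in\mathbb N\cup\{\infty\}.$$
This invariant has the following properties.
\begin{enumerate}
\item[(a)] $h(F^*P)=p^ch(P)$, by flatness of Frobenius.
\item[(b)] $h(P)\le h(P')+h(P/P')$ for $P'\subset P$, by the long exact sequence of $\Ext$.
\item[(c)] $h(P)=h(P')$ if $P/P'$ has finite length, because then $\Ext_R^i(P/P',R)=0$ for $i\le c-1$.
\item[(d)] A reflexive module $P$ with $h(P)=0$ is free. Indeed, if $P\ne0$ then it has depth $\ge2$, so its projective dimension $d$ is at most $c-2$. As $\Ext^d_R(P,R)\ne0$, we get $d=0$.
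\end{enumerate}
By minimality of $c$, on the punctured spectrum of $R$ every $\cG_m$ is locally free and equal to $\cE_m$. So $h(\cE_m)$ and $\ell(\cE_m/\cG_m)$ are finite. Using (a), (b) and (c) in turn, we get
$$p^ch(\cE_m)=h(V_{m+1})\le h(\cG_{m+1})=h(\cE_{m+1}).$$
But by (3) and Lemma \ref{families}, $h(\cE_m)$ takes only finitely many values. Hence $h(\cG_m)=h(\cE_m)=0$ for all $m$.

Fix $m$ and let $N^\bullet$ be the filtration of $V_m$. We have $h(N^i/N^{i+1})=0$ for all $i$, so $h(N^i)=0$ by (b). Each $N^i$ is saturated in $V_m$, so it is reflexive, and it is free by (d). Since $c\ge3$, we also have $\Ext^1_R(N^i/N^{i+1},R)=0$. So the sequences
$$0\to N^{i+1}\to N^i\to N^i/N^{i+1}\to0$$
split. Thus every $\cG_m$ is free at $x$, a contradiction.
\end{proof}

Assumption (2) will be checked with the following lemma.

\begin{Lemma}\label{filtration}
Let $V$ be a reflexive sheaf on $U$ with a filtration $N^\bullet$ such that $\cG=\Gr_NV$ is torsion free, and put $\cE=\cG^{**}$. For ample line bundles $L_1,\dots,L_{n-2}$ on $X$ we have
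$$\int_X\Delta(V)L_1\dots L_{n-2}\ge\int_X\Delta(\cE)L_1\dots L_{n-2}.$$
If equality holds, then $\cE/\cG$ is supported in codimension $\ge3$ in $U$.
\end{Lemma}

\begin{proof}
Filter $j_*(F_U^e)^*V$ by the subsheaves $j_*(F_U^e)^*N^i$. As $F_U$ is flat and $j_*$ is left exact, the associated graded sheaf embeds into $j_*(F_U^e)^*\cE$. The cokernel $\cT_e$ restricts on $U$ to $(F_U^e)^*(\cE/\cG)$, so it is supported in codimension $\ge2$ in $X$. Writing $L$ for $L_1\dots L_{n-2}$, we get
$$\chi(L;j_*(F_U^e)^*\cE)-\chi(L;j_*(F_U^e)^*V)=\chi(L;\cT_e)\ge p^{2e}\sum_x\ell((\cE/\cG)_x)\,(L\cdot\overline{\{x\}}),$$
where $x$ runs over the points of codimension $2$ in $U$. Divide by $p^{2e}$ and use \eqref{ch2}. Since $c_1(V)=c_1(\cE)$, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{main-Higgs}}

Put $V_0:=V$ and equip it with any Griffiths transverse filtration whose associated graded Higgs sheaf is slope $H$-semistable. Such a filtration exists by Theorem \ref{Higgs-input}, (1). Define a Higgs--de Rham sequence in the sense of \cite{LSZ} and \cite{La-Bog} by
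$$\cG_m:=\Gr V_m,\qquad\cE_m:=\cG_m^{**},\qquad V_{m+1}:=C^{-1}(\cE_m),$$
where for $m\ge1$ we use Simpson's filtration of $V_m$. We omit connections and Higgs fields from the notation. All terms are slope $H$-semistable, and $c_1(V_m)=c_1(\cE_m)=p^mc_1(V)$.

\medskip

\emph{Step 1. Discriminants.} By Lemma \ref{filtration} and Theorem \ref{Higgs-input}, (3) and (4), we have
$$\int_X\Delta(V_m)H^{n-2}\ge\int_X\Delta(\cE_m)H^{n-2}\ge0\quad\text{and}\quad\int_X\Delta(V_{m+1})H^{n-2}=p^2\int_X\Delta(\cE_m)H^{n-2}.$$
As $\int_X\Delta(V_0)H^{n-2}=0$, all these numbers vanish. So by Lemma \ref{filtration}, $\cE_m/\cG_m$ is supported in codimension $\ge3$. We also see that all $V_m$ and $\cE_m$ satisfy the hypotheses of the theorem.

\medskip

\emph{Step 2. Boundedness.} Choose $b\ge0$ such that $T_U(bH)$ is globally generated. Let $\cF$ be a proper non-zero term of the Harder--Narasimhan filtration of the $\cO_U$-module $\cE_m$. It is not preserved by the Higgs field, so there is a non-zero map $\cF\to(\cE_m/\cF)(bH)$. Hence consecutive slopes of this filtration differ by at most $bH^n$, and
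$$\mu_{\max,H}(\cE_m)\le\mu_H(\cE_m)+(r-1)bH^n.$$
Put $q_m:=\lfloor p^m/r\rfloor$ and $\cE'_m:=\cE_m\otimes(\det V)^{-q_m}$. The class $c_1(\cE'_m)=(p^m-rq_m)c_1(V)$ takes finitely many values and $\int_X\Delta(\cE'_m)H^{n-2}=0$. So the set $\{j_*\cE'_m\}_{m\ge0}$ is bounded by Theorem \ref{boundedness}.

\medskip

\emph{Step 3. Local freeness.} By Theorem \ref{Higgs-input}, (2) and the first two steps, Proposition \ref{criterion} applies. So all $V_m$ and $\cG_m$ are locally free, and $\cG_m=\cE_m$. This proves (1).

\medskip

\emph{Step 4. Semistability.} Let $W_0\subset V$ be a $\nabla$-invariant subsheaf of rank $s>0$. Using the induced filtrations, define invariant subsheaves $W_{m+1}:=C^{-1}(\Gr W_m)\subset V_{m+1}$. Then $\Gr W_m\subset\cE_m$ has rank $s$ and first Chern class $p^mc_1(W_0)$. Applying \eqref{quotient} to the quotient $(\cE_m/\Gr W_m)\otimes(\det V)^{-q_m}$ of $\cE'_m$, we get
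$$\big(p^m(c_1(V)-c_1(W_0))-(r-s)q_mc_1(V)+(r-s)A\big)M_1\dots M_{n-1}\ge0,$$
with $A$ independent of $m$. Dividing by $p^m$ and letting $m\to\infty$ gives $(\frac src_1(V)-c_1(W_0))M_1\dots M_{n-1}\ge0$. This proves (2).

\medskip

\emph{Step 5. The discriminant form.} By Step 1, assertion (2) applies also to $\cE_0$. So Lemma \ref{filtration} and Theorem \ref{Higgs-input}, (4) show that the form $\int_X\Delta(V)$ is non-negative on all collections of ample line bundles. Given such a collection $L_1,\dots,L_{n-2}$, choose $a$ such that all $aH-L_i$ are ample. Replacing the $L_i$ by $aH$ one at a time, we get
$$0\le\int_X\Delta(V)L_1\dots L_{n-2}\le a^{n-2}\int_X\Delta(V)H^{n-2}=0.$$
Ample line bundles generate the Picard group, so (3) follows. Finally, $\cG_0=\cE_0$ satisfies the hypotheses of the theorem, which gives the last assertion. \qed

\begin{Remark}
If we also take Simpson's filtration on $V_0$, the above sequence is a canonical Higgs--de Rham flow of vector bundles on $U$, all of whose terms satisfy (2) and (3). This recovers \cite[Corollary 0.3]{La-Simpson}.
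\end{Remark}

\section{Local freeness for modules with logarithmic $\lambda$-connection}

In this section we note that the same proof covers log pairs. Let $D$ be a reduced effective Weil divisor on $X$ such that $D_U=D\cap U$ has simple normal crossings. Suppose that $(U,D_U)$ has a lifting to $W_2(k)$ with respect to which $(X,D)$ has $F$-liftable singularities in codimension $2$, in the sense of \cite[1.2]{La-Bog}.

\begin{Theorem}\label{main-log}
In this situation, Theorem \ref{main-Higgs} holds for integrable logarithmic $\lambda$-connections on $(U,D_U)$.
\end{Theorem}

\begin{proof}
The results collected in Theorem \ref{Higgs-input} are established in \cite{La-Bog} for such pairs, with $\Omega_U(\log D_U)$ in place of $\Omega_U$. In particular, the logarithmic inverse Cartier transform of $\cE$ is again locally isomorphic to $F_U^*\cE$, also along $D_U$. Proposition \ref{criterion} and Lemma \ref{filtration} concern only the underlying $\cO_U$-modules. So Steps 1--5 apply once $T_U$ is replaced by the logarithmic tangent bundle in Step 2.
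\end{proof}

\begin{Remark}
In \cite[Theorem 6.1]{La-Simpson} local freeness along $D_U$ is obtained by restricting to the components of $D$ and studying monodromy filtrations. This requires, among other conditions, that all strata of $D$ be normal and local complete intersections in $X$. Theorem \ref{main-log} shows that these conditions can be dropped.
\end{Remark}

\end{document}
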